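\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tQ}{\widetilde{\mathbb{Q}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Exact robust calibration]{Exact robust calibration of stochastic covariance models in the presence of jumps}
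\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A price history determines a stochastic covariance model at best up to an equivalent change of measure, while European options determine the marginal laws of a pricing measure. We characterize when the two can be combined. The models may be multivariate, non-Markovian or rough, and may jump. We prove that an option surface with continuous positive density and Dupire covariance, and with a Gaussian short-maturity limit, is reproduced exactly, at all strikes and maturities, by an equivalent martingale measure if and only if the covariance of this limit is the current instantaneous covariance. Volatility of volatility, leverage, roughness and jumps impose no restriction.

For diffusion models of one asset and smooth surfaces we show that the measure can be chosen with finite relative entropy if and only if, in addition, the short-maturity skew equals the instantaneous leverage. In that case we give an explicit formula for it, and the martingale Schr\"odinger bridge for the whole surface exists.
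\end{abstract}

\maketitle

\section{Introduction}

A market model has to agree with past prices of the underlying assets and with current prices of options. Cuchiero and Teichmann~\cite{CT} use the name \emph{robust calibration} for choosing a pricing measure from both sources. They develop the statistical half of this program: jump robust Fourier estimators for the instantaneous covariance, and from it estimators of second order quantities. The other half is to find a measure which has these pathwise features and also gives the observed option prices. The present article determines when such a measure exists.

\subsection{Feasibility of Robust Calibration}

Consider the Heston model for a log-price $Y$ and its variance $X$,
\begin{align*}
dY_t&=(b_0-\tfrac12X_t)\,dt+\sqrt{X_t}\,dW_t,\\
dX_t&=\kappa(\theta-X_t)\,dt+\sigma\sqrt{X_t}\,\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dB_t\big),
\end{align*}
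with $X_0>0$, $2\kappa\theta\ge\sigma^2>0$ and $|\rho|<1$, under the statistical measure $\PP$. High frequency data reveal $X_0$, $\sigma$ and $\rho$. Absence of arbitrage requires a pricing measure $\Q\sim\PP$, and every such measure has the same three values. The options, on their side, prescribe the law of $Y_t$ under $\Q$ for each $t$, or equivalently Dupire's local variance $a(t,y)$.

If only $\kappa$ and $\theta$ may be changed, an exact fit is exceptional. But the data give no reason for the drift of $X$ to be affine under $\Q$. It is therefore natural to admit all equivalent martingale measures and to ask which surfaces $a$ occur. For smooth surfaces our results give the following answer.
\begin{itemize}
\item A calibrated $\Q\sim\PP$ exists if and only if $a(0,0)=X_0$.
\item A calibrated $\Q\sim\PP$ of finite relative entropy exists if and only if $a(0,0)=X_0$ and $\partial_ya(0,0)=\rho\sigma$.
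\end{itemize}
The first statement is our main result. It holds for any number of assets, without Markov property or smoothness, in the presence of jumps, and for rough volatility. For example, the Heston, Bates and rough Bergomi models each have an equivalent martingale measure under which all European options have their Black--Scholes prices.

\subsection{Program of the Article and Related Literature on Exact Calibration}

Without a reference measure, martingales with given marginals go back to Kellerer~\cite{Ke}, Gy\"ongy~\cite{Gy} and Dupire~\cite{Du}. Work that also takes a stochastic volatility model into account falls into three groups.

(i) Local stochastic volatility models (see Lacker et al.~\cite{LSZ}) and semimartingale transport (see Chassagneux et al.~\cite{CCLR}) fit options by changing diffusion coefficients. The resulting law is in general singular to the original one, so the estimated pathwise quantities are lost.

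(ii) Calibration through the drift of the volatility, selected by relative entropy, was proposed by Carmona and Xu~\cite{CX} for finitely many options and by Henry-Labord\`ere~\cite{HL} for finitely many marginals. The latter calls the solution a martingale Schr\"odinger bridge; see also Zitridis~\cite{Zi}. The theorems of~\cite{HL} assume that the value of the problem is finite. Nutz, Wiesel and Zhao~\cite{NWZ}, in a two-period model, likewise assume that a calibrated equivalent martingale measure of finite entropy exists. They name the characterization of this hypothesis by trading strategies as an open problem, even without the entropy bound.

(iii) The closest existence result is that of Dolinsky and Neufeld~\cite{DN}. For one continuous asset in a \emph{fully incomplete} market, the laws of the price under equivalent local martingale measures are weakly dense among the laws of positive continuous local martingales. This suffices for finitely many options, but it does not give even one marginal exactly.

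We are not aware of an earlier theorem that attains a general surface inside the equivalence class of a stochastic volatility model. Our criteria are stated directly in terms of the data. Assumption $(C)$ below is a conditional version of full incompleteness in H\"older norm. We pass from approximate to exact fit by an exhaustion of occupation densities, in the spirit of Rost's filling scheme~\cite{Ro}. The relation between skew and leverage is classical under regularity assumptions on the pricing measure, see Al\`os et al.~\cite{ALV} and Durrleman~\cite{Dr}. We show that equivalence does not imply it, that finite entropy does, and that finite entropy implies nothing more.

Section~\ref{sec:setting} lists the assumptions and outlines the construction, and Section~\ref{sec:main} states the results. Section~\ref{sec:tools} proves the control and density estimates. The two main theorems are proved in Sections~\ref{sec:exact} and~\ref{sec:entropy}.

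\section{Setting and Methodology Overview}\label{sec:setting}

\subsection{Setting and Assumptions}

Let $(\Omega,\F,(\F_t)_{0\le t\le T},\PP)$ satisfy the usual conditions, with $\F_0$ trivial and $\F=\F_T$. The discounted prices are $S_{t,i}=\exp(Y_{t,i})$, $i=1,\dots,d$. We write $S_d$ for the symmetric matrices, with the trace inner product and the orders $\preceq$, $\prec$, and $S_d^{++}$ for the positive definite ones. The closed centered ball of radius $R$ is $\B_R$, and $\varphi_\Sigma$ is the $\mathcal N(0,\Sigma)$ density. The $\alpha$-H\"older seminorm of $f$ on $I\cap[0,T]$ is $[f]_{\alpha,I}$.

\begin{assumption*}[H]
The log-price satisfies
\[
Y_t=\int_0^tb_s\,ds+\int_0^t\sqrt{X_{s-}}\,dW_s+\int_0^t\!\!\int_{\R^d}\xi\,\mathfrak p(ds,d\xi),
\]
where, for some $\alpha\in(0,\frac13]$ and some increasing $\Phi:\R_+\to\R_+$,
\begin{itemize}
\item $W$ is an $(\F_t)$-Brownian motion, and $\mathfrak p$ is an $(\F_t)$-Poisson random measure with intensity $ds\,K(d\xi)$, where $K$ is finite and may vanish or charge $0$,
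\item $X=\exp U$ for an adapted c\`adl\`ag $S_d$-valued process $U$ which, between the times of the atoms of $\mathfrak p$, is H\"older continuous of an order larger than $\alpha$,
\item $b$ is predictable and $|b_t|\le\Phi(|U_{t-}|)$.
\end{itemize}
\end{assumption*}

The sizes of the jumps of $X$ are arbitrary. Atoms with $\xi=0$ allow $X$ to jump alone.

We need independent randomization in the proofs. Adjoin independent uniform variables $\vartheta_0,\vartheta_1,\dots$ on $(0,1)$ by taking a product space. An \emph{enlargement} $(\G_t)$ is the usual augmentation of $\F_t\vee\sigma(\vartheta_j:j<k)$ for some $k\ge0$. For a $(\G_t)$-stopping time $\tau\le T$, let $\zeta(\tau)$ be the time of the first atom of $\mathfrak p$ in $(\tau,T]$, and $\infty$ if there is none.

A \emph{control after $\tau$} is a continuous $(\G_t)$-martingale $Z\ge0$ with $Z=1$ on $[0,\tau]$ and $\langle Z,W\rangle=0$. Under $\PP^Z=Z_T\cdot\PP$, the process $W$ is still a Brownian motion and $\mathfrak p$ keeps its intensity. Controls may be chosen separately on the sets of a countable $\G_\tau$-measurable partition. A control may also be stopped at a later stopping time and multiplied by a control after that time.

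\begin{assumption*}[C]
For every enlargement, every stopping time $\tau\le T$, every $v\in S_d$ and every $\varepsilon>0$ there is a control $Z$ after $\tau$ such that
\[
\PP^Z\big[\,[U-v\id]_{\alpha,[\tau,\zeta(\tau))}<\varepsilon\;\big|\;\G_\tau\big]\ge\tfrac12,\qquad\text{where }\id(t)=t.
\]
\end{assumption*}

This holds when the covariance has a nondegenerate noise of its own.

\begin{proposition}\label{prop:C}
Assume $(H)$ and let $H\in(\alpha,\frac12]$. Suppose that
\[
U_t=u(t)+\int_0^t(t-s)^{H-\frac12}\,dN_s+J_t,\qquad N_t=\int_0^t(\beta_s\,ds+\gamma_s\,dW_s+\eta_s\,dB_s).
\]
Here $u$ is deterministic and $H$-H\"older, $J$ is adapted and constant between the atoms of $\mathfrak p$, and $(W,B)$ is a standard Brownian motion. Suppose that the coefficients are predictable, that $\eta_t$ maps onto $S_d$, and that
\[
|\beta_t|+|\gamma_t|+|\eta_t|+|(\eta_t\eta_t^*)^{-1}|\le\Phi(|U_{t-}|).
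\]
Then $(C)$ holds.
\end{proposition}

\begin{remark}
For $H=\frac12$, It\^o's formula shows that the proposition covers the Heston and Bates models with the Feller condition and $|\rho|<1$. It also covers the multivariate Bates model of~\cite[Appendix A]{CT} when, in the notation used there, $\Sigma$ is invertible, $|\rho|<1$ and $b\succeq(d+1)\Sigma^2$. The last condition keeps $X$ in $S_d^{++}$, see~\cite{MPS}. The parameters simulated in~\cite{CT} satisfy all three conditions. For $H<\frac12$ the proposition covers the rough Bergomi model with $|\rho|<1$ and its matrix versions.
\end{remark}

We turn to the options. Their prices give the density $\mu(t,\cdot)$ of $Y_t$ under the pricing measure. Put
\[
E=(0,T]\times\R^d,\qquad(\D f)_{ij}=\partial_{ij}f-\delta_{ij}\partial_if,\qquad\ell(t)=\sqrt{t\log\log(16T/t)}.
\]
The function $\ell$ is increasing on $(0,T]$. We write $\D^*$ for the formal adjoint of $\D$.

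\begin{assumption*}[D]
The functions $\mu:E\to(0,\infty)$ and $a:E\to S_d^{++}$ are continuous. With $\nu=a\mu$,
\begin{itemize}
\item $\int\mu(t,y)\,dy=\int e^{y_i}\mu(t,y)\,dy=1$ for all $t$ and $i$, and $v_*:=\iint_E\tr\nu<\infty$,
\item Dupire's equation $\partial_t\mu=\frac12\D^*\nu$ holds in distributions on $(0,T)\times\R^d$,
\item there is $a_0\in S_d^{++}$ such that, for every $M$,
\begin{equation}\label{eq:germ}
\lim_{t\to0}\ \sup_{|y|\le M\ell(t)}\Big(\Big|\frac{\mu(t,y)}{\varphi_{ta_0}(y)}-1\Big|+|a(t,y)-a_0|\Big)=0.
\end{equation}
\end{itemize}
\end{assumption*}

A probability measure $\Q\ll\PP$ on $\F$ is called \emph{calibrated} if $S$ is a $\Q$-martingale and $Y_t$ has density $\mu(t,\cdot)$ for every $t\in(0,T]$.

\begin{remark}\label{rem:D}
Let $a$ be bounded, uniformly elliptic and H\"older continuous on $[0,T]\times\R^d$. Then the marginals of the local volatility model with covariance $a$ satisfy $(D)$, with $a_0=a(0,0)$. Indeed, by~\cite[Chapters 1 and 2]{Fr} the density is continuous and positive and equals $\varphi_{ta_0}+O(t^{\delta-d/2})$ for some $\delta>0$.

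Assumption $(D)$ is much weaker than this. It imposes no global bounds on $a$ and no rate in~\eqref{eq:germ}, so it allows skews that explode like a power of the maturity. The condition $v_*<\infty$ says that variance swaps have finite prices.
\end{remark}

\subsection{From Approximate to Exact Calibration}

The natural attempt is to force $X_t=a(t,Y_t)$. An absolutely continuous change of measure cannot achieve this, since $X$ has its own noise. It can only keep the difference small. We remove the error as follows.
\begin{enumerate}[label=(\arabic*)]
\item We define the measure up to a stopping time. Paths not yet stopped produce a density $m$ and a covariance-weighted density $n$, and we require $m<\mu$ and $n\prec\nu$.
\item We start the paths and stop them at a random time that has a density. This is the only step that uses $a_0=X_0$.
\item The remainder $(\mu-m,\nu-n)$ solves Dupire's equation with the stopped paths as a source. We restart about half of them and steer $X$ close to $(\nu-n)/(\mu-m)$. The unused half of the remainder absorbs the error.
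\item Each repetition of (3) brings a fixed proportion of the stopped paths to time $T$. In the limit $m\le\mu$ and both have mass one, so $m=\mu$.
\end{enumerate}
Step (3) needs errors that are small in the supremum norm of densities, for a non-Markovian process. This is why we steer in H\"older norm.

\section{Main results}\label{sec:main}

\subsection{Existence of a Calibrated Equivalent Martingale Measure}

\begin{theorem}\label{th:main}
Under $(H)$, $(C)$ and $(D)$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $a_0=X_0$.
\item There is a calibrated measure $\Q\sim\PP$.
\item There is a calibrated measure $\Q\ll\PP$.
\end{enumerate}
\end{theorem}

With finitely many maturities even the condition on $X_0$ disappears.

\begin{corollary}\label{cor:finite}
Assume $(H)$ and $(C)$ with $d=1$, and let $0<T_1<\dots<T_k=T$. Let $\mu_1,\dots,\mu_k$ be continuous positive probability densities with finite first moment and $\int e^y\mu_j(y)\,dy=1$. Suppose that the call prices $C_j(x)=\int(e^y-x)^+\mu_j(y)\,dy$ increase strictly in $j$ for every $x>0$. Then there is a martingale measure $\Q\sim\PP$ under which $Y_{T_j}$ has density $\mu_j$ for all $j$.
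\end{corollary}

\begin{remark}\phantomsection
\begin{enumerate}[label=(\roman*)]
\item Both results depend only on the null sets of $\PP$, so the assumptions need only hold under some equivalent measure. Convergence in probability and stable convergence carry over from $\PP$ to $\Q$. Hence pathwise estimators, such as those of~\cite{CT}, have the same limits under the calibrated measure.
\item For $d>1$ the theorem fits all European multi-asset options at once. Suppose that only single-asset surfaces $a_i(t,y_i)$ as in Remark~\ref{rem:D} are quoted. Taking $a_{ij}=X_{0,ij}\sqrt{a_ia_j/(X_{0,ii}X_{0,jj})}$ shows that they can be fitted simultaneously as soon as $a_i(0,0)=X_{0,ii}$ for all $i$.
\item Rough volatility is compatible with a flat surface, and semimartingale volatility with a power-law skew. This does not conflict with Fukasawa's arbitrage argument~\cite{Fu}, which involves option prices at future dates.
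\item Continuity of $a$ cannot be weakened to measurability. For $d=1$, $K=0$ and $a=a(t)$, calibration forces $\E_\Q[X_t]=a(t)$ for almost all $t$, and the left side is lower semicontinuous by Fatou's lemma.
\item We do not treat jumps of infinite activity or covariances that reach the boundary of $S_d^{++}$.
\end{enumerate}
\end{remark}

\subsection{Calibration with Finite Entropy}

Theorem~\ref{th:main} gives no bound on $d\Q/d\PP$. A canonical choice is available when the relative entropy $\mathcal H(\Q|\PP)=\E_\Q[\log(d\Q/d\PP)]$ can be made finite. We decide this question for diffusion models of one asset.

\begin{assumption*}[M]
We have $d=1$, the filtration is generated by a planar Brownian motion $(W,B)$, and $(Y,U)$ is a non-exploding solution of
\[
dY=b\,dt+e^{U/2}dW,\qquad dU=\beta\,dt+\gamma\,dW+\eta\,dB,\qquad Y_0=0,\quad X=e^U.
\]
The coefficients are smooth functions of $(y,u)$ with $\eta>0$. They, their gradients and $1/\eta$ are bounded by $Ce^{C(|y|+|u|)}$. Moreover, $\mu(t,\cdot)$ is the density of $\bar Y_t$, where
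\[
d\bar Y_t=-\tfrac12a(t,\bar Y_t)\,dt+\sqrt{a(t,\bar Y_t)}\,dW_t,\qquad\bar Y_0=0,
\]
with $a\in C_b^\infty([0,T]\times\R)$ and $\inf a>0$.
\end{assumption*}

The instantaneous leverage $d\langle X,Y\rangle/d\langle Y\rangle$ at time $0$ is $\lambda_0=\gamma(0,U_0)\sqrt{X_0}$. In the Heston model, $\lambda_0=\rho\sigma$.

\begin{theorem}\label{th:entropy}
Under $(M)$, a calibrated measure with $\mathcal H(\Q|\PP)<\infty$ exists if and only if
\begin{equation}\label{eq:two}
a(0,0)=X_0\qquad\text{and}\qquad\partial_ya(0,0)=\lambda_0.
\end{equation}
In that case the drift~\eqref{eq:drift} defines such a measure, and it is equivalent to $\PP$. Moreover, there is a unique calibrated measure of minimal entropy, and it is equivalent to $\PP$.
\end{theorem}

\begin{remark}
The coefficient $\eta$ does not enter~\eqref{eq:two}. Formulas that recover the volatility of volatility from the short-maturity curvature of the smile, as in~\cite{Dr}, require regular coefficients under $\Q$. The drift~\eqref{eq:drift} is bounded in every $L^p(\Q)$, $p<\infty$, but need not converge as $t\to0$.
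\end{remark}

\section{Proofs of the Control and Density Estimates}\label{sec:tools}

The value of the constant $C$ may change from one occurrence to the next.

\subsection{Controllability - Proof of Proposition~\ref{prop:C}}

\begin{proof}
Let $C_0^\delta$ be the space of $\delta$-H\"older functions on $[0,T]$ that vanish at $0$. The operator
\[
\mathcal Rf(t)=\frac d{dt}\int_0^t(t-s)^{H-\frac12}f(s)\,ds
\]
is an isomorphism from $C_0^{\delta+1/2-H}$ onto $C_0^\delta$ for $0<\delta<H$, see~\cite[Theorem 3.1 and Lemma 13.1]{SKM}. For $H=\frac12$ it is the identity. By the stochastic Fubini theorem, $U=u+\mathcal RN+J$. Hence, for $\tau+t<\zeta(\tau)$,
\[
U_{\tau+t}-U_\tau-vt=\mathcal R(N_{\tau+\cdot}-N_\tau+f)(t).
\]
Here $\mathcal Rf(t)$ is the increment of $u+\mathcal R(N_{\cdot\wedge\tau})-v\id$ from $\tau$ to $(\tau+t)\wedge T$. The function $f$ is $\G_\tau$-measurable and H\"older of every order below $\frac12$.

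Put $\alpha_1=\alpha+\frac12-H<\frac12$ and $\varepsilon_1=\varepsilon/(3\|\mathcal R\|)$, with the norm from $C_0^{\alpha_1}$ to $C_0^\alpha$. After a countable $\G_\tau$-measurable partition we may assume that $U_\tau$ is bounded and that $[f-f_1]_{\alpha_1}\le\varepsilon_1$ for a deterministic smooth $f_1$ with $f_1(0)=0$. Let $D_t=N_{\tau+t}-N_\tau+f_1(t)$. Let $\sigma$ be the first $t$ at which $[D]_{\alpha_1,[0,t]}=\varepsilon_1$ or $\tau+t=\zeta(\tau)\wedge T$. On $[\tau,\tau+\sigma)$ the seminorm in $(C)$ is at most $2\varepsilon/3$, so $U$ is bounded there.

For $\lambda>0$ let $Z$ be the stochastic exponential of the $dB$-integral, over $(\tau,\tau+\sigma]$, of the bounded process $-\eta^*(\eta\eta^*)^{-1}(\beta+f_1'+\lambda D)$. This is a control. Under $\PP^Z$, the process $D$ agrees on $[0,\sigma]$ with $\bar D_t=\int_0^te^{-\lambda(t-s)}dM_s$. Here $M$ is a continuous martingale whose quadratic variation has a density bounded independently of $\lambda$. Conditionally on $\G_\tau$, the Burkholder--Davis--Gundy inequality gives
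\[
\|\bar D_t-\bar D_s\|_{L^p}\le C_p\big(|t-s|\wedge\lambda^{-1}\big)^{1/2}\qquad\text{for all }p.
\]
By Kolmogorov's criterion, $[\bar D]_{\alpha_1}<\varepsilon_1$ has conditional probability at least $\frac12$ for large $\lambda$. On this event $\tau+\sigma=\zeta(\tau)\wedge T$.
\end{proof}

\subsection{Almost Sure Control}

\begin{lemma}\label{lem:sure}
Assume $(H)$ and $(C)$. For every stopping time $\tau\le T$ of an enlargement, every $\G_\tau$-measurable $v$ and every $\varepsilon>0$ there is a control $Z$ after $\tau$ with
\[
[U-v\id]_{\alpha,[\tau,\zeta(\tau))}\le\varepsilon\qquad\PP^Z\text{-a.s.}
\]
\end{lemma}

\begin{proof}
Approximating $v$ uniformly by a countably valued variable, we may take it constant. We try again after each failure, with half the tolerance. Put $\sigma_0=\tau$ and
\[
\sigma_j=T\wedge\inf\big\{t\in[\sigma_{j-1},\zeta(\tau)):[U-v\id]_{\alpha,[\sigma_{j-1},t]}\ge2^{-j}\varepsilon\big\}.
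\]
The running seminorm is continuous in $t$, because $U$ is H\"older of a higher order. On $[\sigma_{j-1},\sigma_j]$ use the control from $(C)$ with tolerance $2^{-j}\varepsilon$, and let $Z^j$ be the product of the first $j$ stopped controls.

Then $\PP^{Z^j}[\sigma_j<T]\le2^{-j}$, and $Z^k=Z^j$ on $\{\sigma_j=T\}$ for $k\ge j$. Therefore $\E|Z_T^k-Z_T^j|\le2^{1-j}$. By Doob's inequality the $Z^j$ converge uniformly in probability to a continuous martingale $Z$, which is again orthogonal to $W$. Under $\PP^Z$, almost surely $\sigma_j=T$ for some $j$. The claim follows because the seminorm is subadditive over adjacent intervals.
\end{proof}

\subsection{Densities of It\^o Processes with H\"older Covariance}

The next proof starts from the one-step Euler approximation of Fournier and Printems~\cite{FP} and Debussche and Fournier~\cite{DF}. An iteration over scales turns it into a pointwise bound. Put $\Psi(z)=(1+|z|)^{-d-1}$.

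\begin{lemma}\label{lem:density}
Let $\Xi_v=\int_0^v\beta_u\,du+\int_0^v\sigma_u\,dW_u$, $v\in[0,1]$, where $|\beta|\le\Lambda$ and $\Lambda^{-1}I\preceq\sigma\preceq\Lambda I$. Let $\Pi$ be a real adapted process with $|\Pi|\le\Lambda$. Suppose that
\[
\|\sigma_v-\sigma_u\|_{L^p}+\|\Pi_v-\Pi_u\|_{L^p}\le\Lambda_p|v-u|^\alpha\qquad\text{for }u,v\in[\tfrac12,1]\text{ and all }p<\infty.
\]
Then the measure $\E[\Pi_1;\Xi_1\in dz]$ has a density $g$ with
\begin{equation}\label{eq:g}
|g(z)|\le C\Psi(z),\qquad|g(z)-g(z')|\le C|z-z'|^\delta\big(\Psi(z)+\Psi(z')\big).
\end{equation}
Here $\delta\in(0,1)$ and $C$ depend only on $d$, $\alpha$, $\Lambda$ and $(\Lambda_p)$.
\end{lemma}

\begin{proof}
Let $\iota=\alpha/(1+\alpha)$. For small $r$ put $h=r^{2(1-\iota)}$ and $\Xi^h=\Xi_{1-h}+\sigma_{1-h}(W_1-W_{1-h})$. In every $L^p$,
\[
\Xi_1-\Xi^h=O(h^{\frac12+\alpha})=O(r^{1+\iota}),\qquad\Pi_1-\Pi_{1-h}=O(r^{2\iota}).
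\]
Thus, outside an event of probability $O(r^{d+1})$,
\begin{equation}\label{eq:good}
|\Xi_1-\Xi^h|\le r^{1+\iota/2},\qquad|\Pi_1-\Pi_{1-h}|\le r^{\iota/2}.
\end{equation}

Let $\mathfrak c(r)=\sup_zr^{-d}\PP[|\Xi_1-z|\le r]$. A covering argument gives $\mathfrak c(\lambda r)\le C\mathfrak c(r)$ for $\lambda\ge1$. Given the past up to time $1-h$, the event $|\Xi_1-\Xi_{1-h}|\le C\sqrt h$ has probability at least $\frac12$. Hence $\Xi_{1-h}$ lies in any given ball of radius $\sqrt h$ with probability at most $Ch^{d/2}\mathfrak c(\sqrt h)$.

Given the same past, $\Xi^h$ is Gaussian with covariance comparable to $hI$. Sum the Gaussian bounds over a lattice of such balls. This shows that $\Xi^h$ has a density bounded by $C\mathfrak c(\sqrt h)$, and that $\E[\Pi_{1-h};\Xi^h\in dz]$ has a density with Lipschitz constant $Ch^{-1/2}\mathfrak c(\sqrt h)$.

The first bound and~\eqref{eq:good} give $\mathfrak c(r)\le C(1+\mathfrak c(r^{1-\iota}))$. After $O(\log\log(1/r))$ iterations we reach a fixed scale, so $\mathfrak c(r)\le C(\log(1/r))^C$.

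Now let $\phi$ be smooth and supported in $\B_1$, with $\int\phi=0$, and write $\phi_r=r^{-d}\phi(\cdot/r)$. Replace $(\Pi_1,\Xi_1)$ by $(\Pi_{1-h},\Xi^h)$ using~\eqref{eq:good}, and then apply the Lipschitz bound. With $\delta=\iota/6$ we obtain
\[
\big|\E[\Pi_1\phi_r(z-\Xi_1)]\big|\le C\big(r^{\iota/2}\mathfrak c(2r)+r+rh^{-1/2}\mathfrak c(\sqrt h)\big)\le Cr^{2\delta}.
\]
For a mollifier $\varrho$, take $\phi=\varrho_{1/2}-\varrho$ and $\phi=\partial_i\varrho$. It follows that the mollifications of our measure at scale $r=2^{-j}$ converge uniformly at rate $r^{2\delta}$ and have gradients $O(r^{2\delta-1})$. So $g$ exists, is bounded and is $2\delta$-H\"older.

Consequently $|g|\ge|g(z)|/2$ on a ball around $z$ of radius $C^{-1}|g(z)|^{1/(2\delta)}\le1$. This gives $|g(z)|^{1+d/(2\delta)}\le C\,\PP[|\Xi_1|\ge|z|-1]$, which decays faster than any power of $|z|$. Hence $|g|\le C\Psi^2$. The geometric mean of this bound and the H\"older bound yields~\eqref{eq:g}.
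\end{proof}

\section{Exact Calibration - Proof of Theorem~\ref{th:main}}\label{sec:exact}

\subsection{Stages and Runs}

A \emph{stage} consists of an enlargement $(\G_t)$, a stopping time $\tau\le T$, a probability measure $\Q\ll\PP$ with $\G_\tau$-measurable density, and continuous functions $m\ge0$ and $n\succeq0$ on $E$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $S_{\cdot\wedge\tau}$ is a $\Q$-local martingale.
\item $\Q[t<\tau,\,Y_t\in dy]=m(t,y)\,dy$ for $0<t<T$, and
\[
\E_\Q[f(\tau,Y_\tau)]=\iint_E\big(m\,\partial_tf+\tfrac12\langle n,\D f\rangle\big)\qquad\text{for }f\in C_c^\infty((0,T)\times\R^d).
\]
\item $m<\mu$ and $n\prec\nu$ on $E$.
\item The measure $\Q[\tau<T,\,(\tau,Y_\tau)\in\cdot\,]$ has a finite-valued Lebesgue density $\pi$.
\end{enumerate}
The \emph{trivial data} $\tau=0$, $\Q=\PP$, $m=0$, $n=0$ satisfy (a)--(c).

We prolong a stage, or the trivial data, by a \emph{run}. Write $\zeta=\zeta(\tau)$. A run is specified by
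\begin{itemize}
\item a $\G_\tau$-measurable restart probability $\chi\in[0,1]$ that vanishes on $\{\tau=T\}$,
\item a control $Z$ after $\tau$, equal to $1$ on $\{\chi=0\}$, under which $U$ is bounded by a constant on $[\tau,\zeta)$ whenever $\chi>0$,
\item a jump intensity $c(t)K_M$, where $c:[0,T]\to[0,1]$ is continuous and $K_M$ is the restriction of $K$ to $\B_M$,
\item an adapted, absolutely continuous, nonincreasing survival process $F\ge0$ on $[\tau,\zeta)$ with $F_\tau=1$, needed only on $\{\chi>0\}$.
\end{itemize}

Start from $Z_T\cdot\Q$. On $\{\chi>0\}$ and during $(\tau,\zeta\wedge T]$, change the intensity of $\mathfrak p$ to $c(t)K_M$ and the drift $b_{t,i}$ to
\[
-\tfrac12X_{t-,ii}-c(t)\int(e^{\xi_i}-1)K_M(d\xi).
\]
The Girsanov kernels of both changes are bounded. We obtain a probability measure $\tQ\ll\PP^Z$ that agrees with $\Q$ on $\G_\tau$, and a $\tQ$-Brownian motion $\widetilde W$ driving $Y$ after $\tau$.

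Add the next unused uniform variable $\vartheta$ to the filtration and set
\[
\tau'=T\wedge\zeta\wedge\inf\{t\ge\tau:\chi F_t\le\vartheta\}.
\]
Let $\Q'$ be obtained by stopping the density process of $\tQ$ at $\tau'$. On $\{\tau=T\}$ we have $\tau'=T$ and $\Q'=\Q$. Finally, consider the measures
\begin{equation}\label{eq:hat}
\tE\big[\chi F_t1_{\{\tau\le t<\zeta\}};Y_t\in dy\big],\qquad\tE\big[\chi F_tX_t1_{\{\tau\le t<\zeta\}};Y_t\in dy\big].
\end{equation}
When they have densities, we denote these by $\widehat m(t,y)$ and $\widehat n(t,y)$.

Compensated jumps can be counted as covariance. For $\lambda\in[0,1]$ let $\xi^\lambda_i=\log(1+\lambda(e^{\xi_i}-1))$, and let a dot denote $\partial_\lambda$. Since $\ddot\xi_i^\lambda=-(\dot\xi_i^\lambda)^2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(y+\xi)-f(y)-\sum_i(e^{\xi_i}-1)\partial_if(y)=\int_0^1(1-\lambda)\big\langle\dot\xi^\lambda(\dot\xi^\lambda)^\top,\D f(y+\xi^\lambda)\big\rangle\,d\lambda.
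\end{equation}
Accordingly we put
\[
\mathcal Jg(t,y)=2c(t)\int K_M(d\xi)\int_0^1(1-\lambda)\,\dot\xi^\lambda(\dot\xi^\lambda)^\top g(t,y-\xi^\lambda)\,d\lambda.
\]
This operator preserves continuity and boundedness of supports, and $\mathcal Jg\succeq0$ if $g\ge0$.

\begin{lemma}\label{lem:book}
Suppose that $\widehat m$ and $\widehat n$ exist and are continuous on $E$. Then $\tau'$ and $\Q'$ satisfy (a) and (b) with
\[
m'=m+\widehat m,\qquad n'=n+\widehat n+\mathcal J\widehat m.
\]
They satisfy (d) if the run starts from a stage or if $\chi\equiv1$.
\end{lemma}

\begin{proof}
Property (a) holds by the choice of the drift. Under $\tQ$ the variable $\vartheta$ is uniform and independent of $\G_T$. So for $t<T$ the event $\{\tau\le t<\tau'\}$ has conditional probability $\chi F_t1_{\{\tau\le t<\zeta\}}$ given $\G_T$. This gives the first part of (b). The second follows from It\^o's formula on $(\tau,\tau']$ and~\eqref{eq:taylor}.

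For (d), split $\{\tau'<T\}$ into three parts. The part $\{\tau'=\tau\}$ is covered by the old property (d), and it is empty if $\chi\equiv1$. On $\{\tau'=\zeta\}$ the compensation formula gives the density $c(t)\int\widehat m(t,y-\xi)K_M(d\xi)$. On the rest, a set $A\subset E$ has mass
\[
\tE\int_\tau^{\zeta\wedge T}\chi|F_t'|\,1_A(t,Y_t)\,dt.
\]
If $A$ is a null set, the same expression with $F_t$ in place of $|F_t'|$ equals $\iint_A\widehat m=0$. Since $F'=0$ almost everywhere on $\{F=0\}$, the mass is zero.
\end{proof}

Stopping at the boundary of a ball would violate (d). We use instead a stopping rate that diverges at the boundary. Let $\psi=0$ on $[0,1]$, $\psi(x)=(2-x)^{-6}-1$ on $[1,2)$ and $\psi=\infty$ on $[2,\infty)$. For a positive function $r$ put
\[
F^r_t=\exp\Big(-\int_\tau^t\psi\big(|Y_u|/r(u)\big)\,du\Big).
\]

\begin{lemma}\label{lem:reg}
Let $F=F^r$. Suppose that, $\tQ$-a.s.\ on $\{\chi>0\}$,
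\begin{equation}\label{eq:U}
|U_u|\le\Lambda,\quad|U_t-U_u|\le\Lambda\big(1+[Y]_{\frac13,[\tau,t]}\big)\Big(\frac{t-u}{t-\tau}\Big)^\alpha\quad\text{for }\tau\le u<t<\zeta.
\end{equation}
Suppose also that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $r\equiv R$, and $\E_\Q[\chi;(\tau,Y_\tau)\in\cdot\,]$ has a density bounded by $\Lambda$ and supported in $[t_0,T]\times\B_R$, where $t_0>0$.
\item $\tau=0$, $\chi\equiv1$ and $r=M\ell$, where $M^2>2\tr X_0$.
\end{enumerate}
Then $F$ is absolutely continuous. The densities $\widehat m$ and $\widehat n$ exist, are continuous on $E$, and vanish for $|y|\ge2r(t)$. In case (i) they vanish for $t\le t_0$, and they are bounded and $\delta$-H\"older in $y$. These bounds are uniform in $t$ and over all controls satisfying~\eqref{eq:U}.
\end{lemma}

\begin{proof}
Let $x_u=|Y_u|/r(u)$. Just after $\tau$, the process $x$ stays away from $2$. In case (ii) this follows from the law of the iterated logarithm, which gives $\limsup_{t\to0}|Y_t|/\ell(t)\le\sqrt{2\tr X_0}$.

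Suppose that $u-h\ge\tau$, $[x]_{1/3,[u-h,u]}\le L$ and $\epsilon:=2-x_u\in(0,1]$. Then $\psi(x_v)\ge(2\epsilon)^{-6}-1$ for $0\le u-v\le h\wedge(\epsilon/L)^3$. Therefore
\begin{equation}\label{eq:F}
|F_u'|\le\epsilon^{-6}F_u\le\epsilon^{-6}\exp\big(T-2^{-6}\min(h\epsilon^{-6},L^{-3}\epsilon^{-3})\big)\le C(h^{-1}+L^6).
\end{equation}
In particular $F$ tends to $0$ when $x$ first reaches $2$, and it stays there. So $F$ is absolutely continuous, and the claims on the supports follow.

Fix $t$, and let $A\in\G_\tau$ be a subset of $\{\chi>0,\tau<t\}$ of positive probability. On $A$ we have
\[
e_t:=\tQ[\zeta>t\mid\G_\tau]=\exp\Big(-K_M(\R^d)\int_\tau^tc(u)\,du\Big).
\]
Consider the probability measure whose $\tQ$-density is proportional to $1_{A\cap\{\zeta>t\}}/e_t$. After $\tau$ its density process has finite variation, so $\widetilde W$ remains a Brownian motion. Under this measure $Y$ is a continuous It\^o process on $[\tau,t]$ with bounded coefficients. Thus all moments of $[Y]_{1/3,[\tau,t]}$ are bounded.

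With $w=t-\tau$, apply Lemma~\ref{lem:density} to
\[
\Xi_v=w^{-1/2}(Y_{\tau+vw}-Y_\tau),\qquad\Pi_v=F_{\tau+vw}\quad\text{or}\quad\Pi_v=(FX_{ij})_{\tau+vw}.
\]
Its hypotheses follow from~\eqref{eq:U} and from~\eqref{eq:F} with $h=w/4$ and $L\le C[Y]_{1/3,[\tau,t]}$. The constants do not depend on $A$. In case (i) they do not depend on $t$. In case (ii) they are uniform for $t$ away from $0$.

The bounds~\eqref{eq:g} amount to countably many linear inequalities for a measure, and $A$ was arbitrary. They therefore hold almost surely for the measure conditioned on $\G_\tau$. If $g_t$ denotes its density, then
\[
\widehat m(t,y)=\tE\Big[\chi1_{\{\tau<t\}}\,e_t\,w^{-d/2}g_t\big(w^{-1/2}(y-Y_\tau)\big)\Big],
\]
and similarly for $\widehat n$. In case (i), integrating~\eqref{eq:g} against the bounded density of $(\tau,Y_\tau)$ gives $\widehat m\le C$ and
\[
|\widehat m(t,y)-\widehat m(t,y')|\le C|y-y'|^\delta\int_0^Tw^{-\delta/2}\,dw.
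\]
In case (ii) we have $w=t$, and we get H\"older continuity in $y$, locally uniformly in $t>0$. The same holds for $\widehat n$.

Finally, the measures~\eqref{eq:hat} are weakly continuous in $t\in(0,T]$, because $\{\chi>0,\tau=t\}$ and $\{\zeta=t\}$ are null sets. Together with equicontinuity in $y$, this gives joint continuity.
\end{proof}

\subsection{The First Stage}

For an integer $M$ with $M^2>2\tr X_0$, let $\Omega_M\in\F$ be the event that
\begin{itemize}
\item $\mathfrak p$ has at most $M$ atoms, all in $(1/M,T)\times\B_M$,
\item $|U_t|\le M$ and $|Y_t|\le M\ell(t)$ for all $t\in(0,T]$,
\item the $\alpha$-H\"older seminorm of $U$ is less than $M$ on each interval between atoms.
\end{itemize}
By $(H)$ and the law of the iterated logarithm, $\PP[\bigcup_M\Omega_M]=1$.

\begin{lemma}\label{lem:start}
Let $a_0=X_0$. For each such $M$ there is a stage with $\Q[A\cap\{\tau=T\}]>0$ for all $A\in\F$ satisfying $\PP[A\cap\Omega_M]>0$.
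\end{lemma}

\begin{proof}
We make $M+1$ runs. In all of them $c=0$ on $[0,1/(2M)]$ and $c=1$ on $[1/M,T]$. The control equals $1$ until $[U]_{\alpha,[\tau,t]}$ reaches $M$. If this happens before $\zeta$, we continue with Lemma~\ref{lem:sure} for $v=0$ and $\varepsilon=1$. Then $[U]_{\alpha,[\tau,\zeta)}\le M+1$, so~\eqref{eq:U} holds whenever $U_\tau$ is bounded on $\{\chi>0\}$.

\emph{The initial run.} Start from the trivial data with $\chi\equiv1$, and first take $F=F^{M\ell}$. Let $\Gamma(t)\ge1$ be the smallest number such that
\[
\widehat m\le\Gamma(t)\mu\quad\text{and}\quad\widehat n+\mathcal J\widehat m\preceq\Gamma(t)\nu\qquad\text{on }\{t\}\times\R^d.
\]
By Lemma~\ref{lem:reg} and $(D)$, the function $\Gamma$ is bounded for $t$ away from $0$. We claim that $\Gamma(t)\to1$ as $t\to0$.

For $t<1/(2M)$ there are no jumps under $\tQ$, and $\mathcal J\widehat m(t,\cdot)=0$. By Lemma~\ref{lem:density} with $\Pi=1$, the density $g_t$ of $Y_t/\sqrt t$ is $\delta$-H\"older uniformly in $t$. Moreover $\tE|Y_t-\sqrt{X_0}\widetilde W_t|\le Ct^{1/2+\alpha}$. Mollifying at scale $r$ gives
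\[
\|g_t-\varphi_{X_0}\|_\infty\le C(r^\delta+t^\alpha r^{-d-1}).
\]
For a suitable $r$ this is a positive power of $t$. On $\{|z|\le2M\ell(t)/\sqrt t\}$, however, $\varphi_{X_0}(z)\ge C^{-1}(\log(16T/t))^{-C}$. Hence $\widehat m\le(1+o(1))\varphi_{tX_0}$ for $|y|\le2M\ell(t)$, and $\widehat m=0$ elsewhere. Also $\widehat n\preceq(1+o(1))X_0\widehat m$. The claim now follows from~\eqref{eq:germ} and $a_0=X_0$.

Let $\Gamma^*(t)=\sup_{u\le t\wedge T}\Gamma(u)$ and
\[
\Theta(t)=\Big(t+\frac1t\int_t^{2t}\Gamma^*(u)\,du\Big)^{-1},\qquad\Theta(0)=1.
\]
This function is positive, decreasing and absolutely continuous, and $\Theta\Gamma<1$ on $(0,T]$. Now take $F=\Theta F^{M\ell}$. This multiplies $\widehat m$, $\widehat n$ and $\mathcal J\widehat m$ by $\Theta(t)$, so (c) holds. By Lemma~\ref{lem:book} we have a stage.

\emph{The other runs.} In each of them take $R=M\ell(T)$, $F=F^R$ and
\[
\chi=\frac{\epsilon}{1+\pi(\tau,Y_\tau)}\,1_{\{1/M\le\tau<T,\ |Y_\tau|\le R,\ |U_\tau|\le M\}},
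\]
where $\tau$ and $\pi$ belong to the current stage. By Lemma~\ref{lem:reg}, the increments of $m$ and $n$ are $\epsilon$ times fixed continuous functions with compact support in $E$. For small $\epsilon>0$ property (c) is preserved, and we obtain a stage.

Now fix $\omega\in\Omega_M$. Along this path every control equals $1$, and so do $F^{M\ell}$ and $F^R$. Each $\chi$ is positive at the atoms of $\mathfrak p$. So if $\vartheta_0,\dots,\vartheta_M$ are small enough, each run lasts until the next atom or until $T$, and the last one ends at $T$. The density of the final measure is then positive, because $c(t)1_{\B_M}(\xi)=1$ at all atoms. Fubini's theorem completes the proof.
\end{proof}

\subsection{The Filling Step}

\begin{lemma}\label{lem:fill}
Every stage can be prolonged by a run to a stage with
\[
\Q'[\tau'<T]\le\tfrac78\,\Q[\tau<T].
\]
\end{lemma}

\begin{proof}
We may assume that $\bar\pi=\Q[\tau<T]$ is positive. The remainders $p=\mu-m>0$ and $q=\nu-n\succ0$ are continuous. By $(D)$, (b) and (d),
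\[
\partial_tp=\tfrac12\D^*q+\pi\qquad\text{in distributions on }(0,T)\times\R^d.
\]

\emph{First step: the restart probability.} Choose $t_0>0$ and $L$ such that the event $A=\{t_0\le\tau<T,\ |Y_\tau|\le L,\ |U_\tau|\le L\}$ has $\Q[A]\ge\frac34\bar\pi$. Choose $R>L$ with
\begin{equation}\label{eq:R}
\frac{v_*+\sqrt{v_*}}{R-L}\le\frac{\bar\pi}8,
\end{equation}
and put $\mathcal C=[t_0,T]\times\B_{3R}$. Convolve $p$, $q$ and $\pi$ with a mollifier supported in $(0,\epsilon)\times\B_\epsilon$, where $\epsilon<t_0$. The results are smooth on $[t_0,T]\times\R^d$, and $\partial_tp^\epsilon=\frac12\D^*q^\epsilon+\pi^\epsilon$ there. Fix $\epsilon$ so small that
\begin{equation}\label{eq:eps}
p^\epsilon\le\tfrac32p\ \text{ and }\ q^\epsilon\preceq\tfrac32q\ \text{ on }\mathcal C,\qquad\|\pi^\epsilon-\pi\|_{L^1(\mathcal C)}\le\tfrac14\bar\pi.
\end{equation}
Let $\bar a:[t_0,T]\times\R^d\to S_d^{++}$ be smooth, equal to $q^\epsilon/p^\epsilon$ on $\mathcal C$, and constant outside a compact set. Put
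\[
\chi=\tfrac12\,1_A\cdot\min(1,\pi^\epsilon/\pi)(\tau,Y_\tau).
\]
Then $\E_\Q[\chi]\ge\frac14\bar\pi$. The density of $\E_\Q[\chi;(\tau,Y_\tau)\in\cdot\,]$ is at most $\frac12\pi^\epsilon$ and is supported in $[t_0,T]\times\B_L$. We take $F=F^R$ and $c=0$. Thus $\zeta=\infty$ holds $\tQ$-a.s.\ on $\{\chi>0\}$, and $\mathcal J=0$.

\emph{Second step: the control.} For $h\in(0,1)$ let $s_j=\tau+jh$. Let $\bar U$ be linear between these nodes, with
\[
\bar U_{s_0}=U_\tau,\qquad\bar U_{s_{j+1}}=\log\bar a(s_j,Y_{s_j})\quad\text{for }s_j<T.
\]
Its slope on $[s_j,s_{j+1}]$ is known at time $s_j$. Apply Lemma~\ref{lem:sure} on this interval with tolerance $2^{-j-1}h$. This gives a control under which $[U-\bar U]_{\alpha,[\tau,\zeta)}\le h$ on $\{\chi>0\}$.

On $[s_1,t]$ the $\frac13$-H\"older seminorm of $\bar U$ is at most $C(1+[Y]_{1/3,[\tau,t]})$. For $\tau\le u<t\wedge s_1$,
\[
|\bar U_{t\wedge s_1}-\bar U_u|\le C\,\frac{t\wedge s_1-u}h\le C\,\frac{t-u}{t-\tau}.
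\]
So~\eqref{eq:U} holds with $\Lambda$ independent of $h$. By Lemma~\ref{lem:reg}, $\widehat m$ and $\widehat n$ are continuous and supported in $[t_0,T]\times\B_{2R}$. They are bounded and $\delta$-H\"older in $y$, uniformly in $t$ and $h$. Moreover, on $\{\chi>0\}$,
\begin{equation}\label{eq:track}
|X_t-\bar a(t,Y_t)|\le C1_{\{t\le\tau+h\}}+Ch^{1/3}\big(1+[Y]_{\frac13,[\tau,T]}\big)\qquad\text{for }t\ge\tau.
\end{equation}

\emph{Third step: property (c).} Let $\bar Y$ start from $Y_\tau$ at time $\tau$ and solve the equation driven by $\widetilde W$ with generator $\frac12\langle\bar a,\D\rangle$. By~\eqref{eq:track} and Gronwall's lemma,
\begin{equation}\label{eq:gron}
\tE\Big[\chi\sup_{[\tau,T]}|Y-\bar Y|^2\Big]\to0\qquad\text{as }h\to0.
\end{equation}

Fix $t\in[t_0,T]$ and a smooth $\phi\ge0$ supported in the interior of $\B_{3R}$. Let $w\ge0$ be the smooth solution of $\partial_uw+\frac12\langle\bar a,\D w\rangle=0$ on $[t_0,t]\times\B_{3R}$ with $w(t,\cdot)=\phi$ and zero lateral boundary values. If $\mathbf n$ is the outer normal, Green's formula gives
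\[
\frac d{du}\int_{\B_{3R}}p^\epsilon w=\int_{\B_{3R}}\pi^\epsilon w-\frac12\int_{\partial\B_{3R}}p^\epsilon\,\mathbf n^\top\bar a\nabla w\ \ge\int_{\B_{3R}}\pi^\epsilon w.
\]
The inequality holds because $\nabla w$ is a nonpositive multiple of $\mathbf n$ on the boundary. Consequently
\[
\tE\Big[\chi1_{\{\tau\le t\}}\phi(\bar Y_t);\ \sup_{[\tau,t]}|\bar Y|<3R\Big]=\E_\Q\big[\chi1_{\{\tau\le t\}}w(\tau,Y_\tau)\big]\le\frac12\iint\pi^\epsilon w\le\frac12\int p^\epsilon(t,\cdot)\phi.
\]
Now $F_t\le1$, and $F_t=0$ unless $\sup_{[\tau,t]}|Y|<2R$. So~\eqref{eq:gron} yields
\[
\int\widehat m(t,\cdot)\phi\le\frac12\int p^\epsilon(t,\cdot)\phi+o(1)\|\phi\|_{C^1},
\]
uniformly in $t$. Take for $\phi$ a mollifier centered at $y\in\B_{2R}$. Let first $h$ and then its radius tend to $0$. By the uniform H\"older bound, $\widehat m\le\frac12p^\epsilon+o(1)$ uniformly on $[t_0,T]\times\B_{2R}$.

Next, $\E_\Q[\chi;t-h\le\tau\le t]\le Ch$. So~\eqref{eq:track} gives $\int|\widehat n-\bar a\widehat m|(t,y)\,dy\le Ch^{1/3}$. By the uniform H\"older bound again, $\widehat n-\bar a\widehat m\to0$ uniformly. With~\eqref{eq:eps} we obtain
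\[
\widehat m\le\tfrac34p+o(1),\qquad\widehat n\preceq\tfrac34q+o(1)I\qquad\text{on }[t_0,T]\times\B_{2R}.
\]
This set is compact. We can therefore fix $h$ such that $\widehat m<p$ and $\widehat n\prec q$ on $E$. This is (c), and by Lemma~\ref{lem:book} the run produces a stage.

\emph{Fourth step: the gain.} Let $\sigma=T\wedge\inf\{t\ge\tau:|Y_t|=R\}$. On $\{\chi>0\}$ we have $F=1$ on $[\tau,\sigma]$. Hence
\[
\tE\Big[\chi\int_\tau^\sigma\tr X_t\,dt\Big]\le\iint_E\tr\widehat n\le v_*.
\]
Estimating the drift and the martingale part of $Y$ separately gives $\tE[\chi|Y_\sigma-Y_\tau|]\le v_*+\sqrt{v_*}$. By~\eqref{eq:R}, $\tE[\chi;\sigma<T]\le\bar\pi/8$. Therefore
\[
\Q'[\tau<T=\tau']\ge\tE[\chi;\sigma=T]\ge\tfrac14\bar\pi-\tfrac18\bar\pi=\tfrac18\bar\pi.\qedhere
\]
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{th:main}}

\begin{proof}
Assume (i) and fix $M$. Start from the stage of Lemma~\ref{lem:start} and apply Lemma~\ref{lem:fill} repeatedly. We obtain stages with $\Q_k[\tau_k<T]\le(7/8)^k$, and $\Q_j=\Q_k$ on $\{\tau_k=T\}$ for $j\ge k$. So $\Q_k$ converges in total variation to a probability measure $\Q^M\ll\PP$. We restrict it to $\F$.

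For $0<t<T$ and a Borel set $A\subset\R^d$, properties (b) and (c) give
\[
\Q^M[Y_t\in A]=\lim_k\Q_k[t<\tau_k,\,Y_t\in A]\le\int_A\mu(t,y)\,dy.
\]
Both sides are probability measures in $A$, so they are equal. The equality extends to $t=T$ by Scheff\'e's lemma, since $Y_T=Y_{T-}$ almost surely.

By (a), $S_{\cdot\wedge\tau_k,i}\wedge L$ is a bounded $\Q_k$-supermartingale for every constant $L$. Let $k\to\infty$ and then $L\to\infty$. This shows that each component of $S$ is a $\Q^M$-supermartingale for $(\F_t)$. Its expectation is $1$ by $(D)$, so it is a martingale. Thus $\Q^M$ is calibrated.

Any mixture of the $\Q^M$ with positive weights is calibrated too. If $\PP[A]>0$, then $\PP[A\cap\Omega_M]>0$ for some $M$, and $\Q^M[A]>0$ by Lemma~\ref{lem:start}. So the mixture is equivalent to $\PP$, which proves (ii).

Clearly (ii) implies (iii). Assume (iii). By $(H)$, $Y_t/\sqrt t$ converges in law to $\mathcal N(0,X_0)$ under $\PP$ as $t\to0$. The same holds under $\Q$, because $\E[d\Q/d\PP\mid\F_t]\to1$ in $L^1$. By~\eqref{eq:germ} the limit is also $\mathcal N(0,a_0)$. This proves (i).
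\end{proof}

\subsection{Finitely Many Maturities - Proof of Corollary~\ref{cor:finite}}

\begin{proof}
We interpolate the data by call prices $C(t,x)$. With $x=e^y$, the functions $\mu=x\,\partial_x^2C$ and $\nu=2\,\partial_tC/x$ satisfy Dupire's equation. It remains to arrange continuity, positivity and~\eqref{eq:germ} with $a_0=X_0$.

Let $\varrho\ge0$ be smooth and even, equal to $1$ near $0$, and of small support. Let $\xi_t$ have density proportional to $\varrho\,\varphi_{tX_0}$, and put $C_0(t,x)=\E[(1+\xi_t-x)^+]$. By symmetry,
\[
\partial_tC_0(t,x)=(4X_0t^2)^{-1}\operatorname{Cov}\big(\xi_t^2,\ |\xi_t|\vee|x-1|\big)\ge0.
\]
Since $C_1(x)>(1-x)^+$, we have $C_0(T,\cdot)<C_1$ if the support of $\varrho$ is small enough.

Let $g>0$ on $(0,\infty)$ be a locally finite sum of smooth bumps, and put $C_j(t,x)=C_j(x)+(t-T_j)g(x)$ for $j\ge1$. Choose the coefficients of the bumps small enough. Then for all $t\in[0,T]$ these are call price functions with mean $1$ and continuous positive density, and $C_0<C_1<\dots<C_k$.

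Put $T_0=0$. On $[T_{j-1},T_j]$ let $C=(1-w_j)C_{j-1}+w_jC_j$. Here $w_j(t)$ is smooth, increases strictly from $0$ to $1$, and has zero derivative at both ends. Then $\partial_tC$ and $\partial_x^2C$ are continuous and positive, and $C(T_j,\cdot)=C_j$.

As $t\to0$, both $\partial_x^2C$ and $2\,\partial_tC/X_0$ equal $\varphi_{tX_0}(x-1)+O(1)$ near $x=1$. Since $\ell(t)^3/t\to0$, this gives~\eqref{eq:germ}. Finally $v_*=-2\int y\,\mu_k(y)\,dy<\infty$. So Theorem~\ref{th:main} applies.
\end{proof}

\section{Calibration with Finite Entropy - Proof of Theorem~\ref{th:entropy}}\label{sec:entropy}

\begin{proof}
Write $\eta_0=\eta(0,U_0)$.

\emph{Necessity.} Let $\Q$ be calibrated with finite entropy. The argument for (iii)$\Rightarrow$(i) above gives $a(0,0)=X_0$. By Girsanov's theorem under finite entropy~\cite{Le}, there is a process $\theta$ with $\E_\Q\int_0^T|\theta_s|^2ds<\infty$ such that $(\widetilde W,\widetilde B)=(W,B)-\int_0^\cdot\theta_s\,ds$ is a $\Q$-Brownian motion. By the Cauchy--Schwarz inequality, $\int_0^s|\theta_u|\,du=o(\sqrt s)$ in $L^2(\Q)$. The drift of $Y$ is $-X/2$, because $S$ is a martingale.

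Let $\sigma$ be the exit time of $(Y,U-U_0)$ from the unit disc. Then $\Q[\sigma\le s]=O(s)$ by Chebyshev's inequality, and in $L^2(\Q)$
\[
Y_{s\wedge\sigma}=\sqrt{X_0}\,\widetilde W_s+o(\sqrt s),\qquad X_{s\wedge\sigma}-X_0=\lambda_0\sqrt{X_0}\,\widetilde W_s+X_0\eta_0\widetilde B_s+o(\sqrt s).
\]
It\^o's formula for $w(s,y)=e^{-X_0(t-s)/(2t)}\sin(y/\sqrt t)$ gives
\[
\E_\Q\sin\frac{Y_t}{\sqrt t}=-\E_\Q\int_0^{t\wedge\sigma}\Big(\frac{X_s-X_0}{2t}\,w+\frac{X_s}2\,\partial_yw\Big)(s,Y_s)\,ds+O(t).
\]
Insert the two expansions. For $G\sim\mathcal N(0,X_0s)$ we have $\E\cos(G/\sqrt t)=e^{-X_0s/(2t)}$ and $\E[G\sin(G/\sqrt t)]=X_0s\,t^{-1/2}e^{-X_0s/(2t)}$. Hence
\[
\lim_{t\to0}t^{-1/2}\,\E_\Q\sin\frac{Y_t}{\sqrt t}=-\tfrac14X_0e^{-X_0/2}(\lambda_0+2).
\]
The same computation applies to $\bar Y$, with $\partial_ya(0,0)$ in place of $\lambda_0$ and $0$ in place of $\eta_0$. The marginals agree, so $\partial_ya(0,0)=\lambda_0$.

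\emph{Sufficiency.} Assume~\eqref{eq:two}. Let $A=\log a$ and $V_t=U_t-A(t,Y_t)$, so that $V_0=0$. With $u=A(t,y)+v$, the densities of $\langle Y,V\rangle$ and $\langle V\rangle$ are the following functions of $(t,y,v)$:
\[
c_1=\gamma e^{u/2}-e^u\partial_yA,\qquad c_2=(\gamma-e^{u/2}\partial_yA)^2+\eta^2.
\]
By~\eqref{eq:two}, $c_1=0$ and $c_2=\eta_0^2$ at the origin. Therefore
\begin{equation}\label{eq:small}
|c_1|+|c_2-\eta_0^2|\le C(t+|y|+|v|)\,e^{C(|y|+|v|)}.
\end{equation}

We prescribe the joint law of $(Y_t,V_t)$ and solve the forward equation for the drift of $V$. For a scalar diffusion without martingale constraint, this device appears in~\cite{HL}. Let $k(t,\cdot)$ be the $\mathcal N(-\eta_0^2t/2,\eta_0^2t)$ density. Then $\int e^vk\,dv=1$ and $\partial_tk=\frac12\eta_0^2(\partial_v^2k+\partial_vk)$. Put
\[
h(t,v)=\frac1{k(t,v)}\int_{-\infty}^v(e^z-1)k(t,z)\,dz
\]
and
\begin{equation}\label{eq:drift}
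\mathfrak b=h\,\partial_t\log\mu+\partial_yc_1+c_1\partial_y\log\mu+\tfrac12\partial_vc_2+\tfrac12(c_2-\eta_0^2)\,\partial_v\log k-\tfrac12\eta_0^2.
\end{equation}
Let $g(t,y,v)=\mu(t,y)k(t,v)$. Multiply~\eqref{eq:drift} by $g$ and differentiate in $v$. By Dupire's equation, $e^vk\,\partial_t\mu=\frac12(\partial_y^2+\partial_y)(ae^vg)$. We obtain
\begin{equation}\label{eq:FP}
\partial_tg=\tfrac12(\partial_y^2+\partial_y)(ae^vg)+\partial_y\partial_v(c_1g)+\tfrac12\partial_v^2(c_2g)-\partial_v(\mathfrak bg).
\end{equation}
This is the forward equation for $(Y,V)$ with the original diffusion matrix and with drift $(-X/2,\mathfrak b)$.

We claim that $\mathfrak b$ is bounded in $L^p(g(t,\cdot))$, uniformly in $t$, for every $p<\infty$. All exponential moments of $(y,v)$ are bounded. Malliavin integration by parts for the uniformly elliptic diffusion $\bar Y$ (see~\cite[Sections 2.1--2.3]{Nu}) gives weights $\Pi_j$ with
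\[
\E f^{(j)}(\bar Y_t)=\E[f(\bar Y_t)\Pi_j],\qquad\|\Pi_j\|_{L^p}\le Ct^{-j/2}.
\]
Thus $\partial_y^j\mu/\mu=(-1)^j\E[\Pi_j\mid\bar Y_t=y]$. In every $L^p$ we therefore have $\partial_y\log\mu=O(t^{-1/2})$ and, by Dupire's equation, $\partial_t\log\mu=O(t^{-1})$. Also $\partial_v\log k=O(t^{-1/2})$. By~\eqref{eq:small}, $c_1$ and $c_2-\eta_0^2$ are $O(t^{1/2})$. Finally, with $s=\eta_0\sqrt t$ and $x=v/s+s/2$, a direct computation gives
\[
h=-s\int_0^se^{xr-r^2/2}\,dr,\qquad\text{so that}\qquad|h|\le Cte^{|v|}.
\]
The claim follows from H\"older's inequality.

We now use the superposition principle~\cite[Theorem 2.5]{Tr}. Let a weakly continuous curve of probability measures on $[0,T]$ solve a forward equation whose coefficients are integrable against the curve in space and time. Then the curve is the family of marginals of a solution of the corresponding martingale problem. This applies to~\eqref{eq:FP}, with the Dirac mass at $t=0$.

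Since $(Y,U)$ generates the filtration, we may work on its path space. We obtain a law $\Q$ under which $Y_t$ has density $\mu(t,\cdot)$. The process $S$ is a positive local martingale with constant expectation, hence a martingale. The pair $(Y,U)$ solves the equation in $(M)$, with $(W,B)$ having the drift $\theta=(\theta_1,\theta_2)$ given by
\[
\theta_1=-e^{-u/2}\big(b+\tfrac12e^u\big),\qquad\theta_2=\eta^{-1}\big(\mathfrak b+\partial_tA+\tfrac12e^u(\partial_y^2A-\partial_yA)-\beta-\gamma\theta_1\big).
\]
By the claim and the growth bounds, $\E_\Q\int_0^T|\theta_t|^2dt<\infty$.

Let $\sigma_j=T\wedge\inf\{t:\int_0^t|\theta_s|^2ds\ge j\}$. Girsanov's theorem removes $\theta$ up to $\sigma_j$. The equation in $(M)$ has locally Lipschitz coefficients, so local uniqueness gives $\Q\sim\PP$ on $\F_{\sigma_j}$. In particular $\sigma_j>0$ holds $\PP$-a.s. Since $\theta$ is a continuous function of $(t,y,u)$ for $t>0$, it follows that $\int_0^T|\theta_t|^2dt<\infty$ holds $\PP$-a.s.\ as well. So $\{\sigma_j=T\}$ increases to a set of full measure under both laws. Hence $\Q\sim\PP$, and $\mathcal H(\Q|\PP)=\frac12\E_\Q\int_0^T|\theta_t|^2dt<\infty$.

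\emph{The minimizer.} The calibrated measures form a convex set. It is closed in total variation, because $S_t$ has the same integrable law under all of them. By Csisz\'ar's theorem~\cite{Cs}, such a set has a unique entropy minimizer as soon as it contains a measure of finite entropy, and the minimizer dominates every measure of finite entropy in the set. It dominates the measure just constructed, so it is equivalent to $\PP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} E.~Al\`os, J.~A.~Le\'on and J.~Vives. On the short-time behavior of the implied volatility for jump-diffusion models with stochastic volatility. \emph{Finance Stoch.} 11, 2007.

\bibitem{CX} R.~Carmona and L.~Xu. Calibrating arbitrage-free stochastic volatility models by relative entropy method. Technical report, Princeton University, 1997.

\bibitem{CCLR} J.-F.~Chassagneux, S.~Cr\'epey, G.~Loeper and J.~Ruelland. Well-posedness of semimartingale optimal transport with partial marginal constraints for model calibration. arXiv:2611.17902, 2026.

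\bibitem{Cs} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3, 1975.

\bibitem{CT} C.~Cuchiero and J.~Teichmann. Fourier transform methods for pathwise covariance estimation in the presence of jumps. \emph{Stochastic Process. Appl.} 125, 2015. arXiv:1301.3602.

\bibitem{DF} A.~Debussche and N.~Fournier. Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} 264, 2013.

\bibitem{DN} Y.~Dolinsky and A.~Neufeld. Super-replication in fully incomplete markets. \emph{Math. Finance} 28, 2018. arXiv:1508.05233.

\bibitem{Du} B.~Dupire. Pricing with a smile. \emph{Risk} 7, 1994.

\bibitem{Dr} V.~Durrleman. From implied to spot volatilities. \emph{Finance Stoch.} 14, 2010.

\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.

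\bibitem{Fr} A.~Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{Fu} M.~Fukasawa. Volatility has to be rough. \emph{Quant. Finance} 21, 2021.

\bibitem{Gy} I.~Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71, 1986.

\bibitem{HL} P.~Henry-Labord\`ere. From (martingale) Schr\"odinger bridges to a new class of stochastic volatility models. arXiv:1904.04554, 2019.

\bibitem{Ke} H.~G.~Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198, 1972.

\bibitem{LSZ} D.~Lacker, M.~Shkolnikov and J.~Zhang. Inverting the Markovian projection, with an application to local stochastic volatility models. \emph{Ann. Probab.} 48, 2020.

\bibitem{Le} C.~L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}. Springer, 2012.

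\bibitem{MPS} E.~Mayerhofer, O.~Pfaffel and R.~Stelzer. On strong solutions for positive definite jump diffusions. \emph{Stochastic Process. Appl.} 121, 2011.

\bibitem{Nu} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition. Springer, 2006.

\bibitem{NWZ} M.~Nutz, J.~Wiesel and L.~Zhao. Martingale Schr\"odinger bridges and optimal semistatic portfolios. \emph{Finance Stoch.} 27, 2023. arXiv:2204.12250.

\bibitem{Ro} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14, 1971.

\bibitem{SKM} S.~G.~Samko, A.~A.~Kilbas and O.~I.~Marichev. \emph{Fractional Integrals and Derivatives}. Gordon and Breach, 1993.

\bibitem{Tr} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{Zi} A.~Zitridis. Martingale optimal transport and martingale Schr\"odinger bridges for calibration of stochastic volatility models. arXiv:2510.10860, 2025.

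\end{thebibliography}

\end{document}
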